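\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, amscd}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Bil}{{\rm Bil}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\col}{{\rm col}}
\newcommand{\bi}{{\mathbf i}}

\begin{document}

\title{\bf The subconstituent algebras of the \\
bilinear, alternating, and Hermitian \\ forms graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bilinear, alternating, or Hermitian forms graph over a finite field, and let $T$ be its
subconstituent (Terwilliger) algebra. The algebra $T$ has two generators $A,A^*$ that act on each irreducible
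$T$-module as a tridiagonal pair. These modules are not thin in general, and finding them has been an open problem.
We find all of them, for every diameter and every field. They are indexed by certain integer partitions.
For each module we give the action of $A,A^*$ on a basis, and we decide when two of the modules are isomorphic.
The proof rests on a recent formula of Terwilliger, which expresses the flat map $F$ of a tridiagonal pair in terms of the
split raising and lowering maps $\mathcal R,\mathcal L$. We compute the eigenvalues of $F$ once from this formula and
once from the general linear group, and we identify the modules by comparing the answers.
We also obtain the irreducible $T$-modules for the quadratic forms graphs in characteristic two.
\end{abstract}

\section{Introduction}
Our subject is the subconstituent algebra $T$ of a distance-regular graph. This algebra was introduced in
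\cite{tSub1,tSub3}, and the study of its irreducible modules led to the notion of a tridiagonal pair \cite{TD00}.
We will consider $T$ for three classical families of graphs, which we now recall.

\begin{definition}\label{def:forms}
\rm (See \cite[Section~9.5]{BCN}.) Let $q$ be a prime power. The {\it bilinear}, {\it alternating}, and
{\it Hermitian forms graphs} have the vertex sets $X$ shown below. Vertices $x,y$ are adjacent whenever
$\partial(x-y)=1$.
\begin{center}
\begin{tabular}{c|l|c|c|c}
case & $X$ & $\partial(x)$ & $b$ & $N$ \\ \hline
$\Bil$ & $m\times n$ matrices over $\mathbb F_q$ & ${\rm rank}\,x$ & $q$ & $m+n$ \\
$\Alt$ & alternating $n\times n$ matrices over $\mathbb F_q$ & $\frac12{\rm rank}\,x$ & $q^2$ & $n$ \\
$\Her$ & Hermitian $n\times n$ matrices over $\mathbb F_{q^2}$ & ${\rm rank}\,x$ & $-q$ & $2n$
\end{tabular}
\end{center}
The last two columns define integers $b,N$ for later use. We assume $|X|>1$.
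\end{definition}

\noindent Let $\Gamma$ be one of these graphs, and let $D$ be its diameter. The graph $\Gamma$ is distance-regular, and the distance
between $x,y$ is $\partial(x-y)$. Let $V$ be the complex vector space with basis $\{\hat x\}_{x\in X}$.
For $0\le i\le D$ let $E^*_i$ be the coordinate projection onto the span of $\{\hat x : \partial(x)=i\}$.
The algebra $T\subseteq{\rm End}(V)$ is generated by $\{E^*_i\}_{i=0}^D$ and the adjacency matrix $A_1$.
Translations are automorphisms of $\Gamma$, so nothing is lost by taking $0$ as the base vertex.
A $T$-module $W$ is {\it thin} whenever $\dim E^*_iW\le1$ for all $i$.
\medskip

\noindent For most of the classical $Q$-polynomial distance-regular graphs every irreducible $T$-module is thin, and these
modules are described in \cite[Section~6]{tSub3}. The exceptions noted there are the Doob graphs, the graphs in
Definition \ref{def:forms}, and the quadratic forms graphs. Tanabe \cite{tanabe} settled the Doob graphs.
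The determination of $T$ for the forms graphs is listed as an open problem by van Dam, Koolen, and Tanaka
\cite[Section~18]{DKT}.
\medskip

\noindent The closest earlier results are the following. Hobart and Ito \cite{HI} described the nonthin irreducible $T$-modules
with endpoint one. Miklavi\v c \cite{mik} found the irreducible $T$-modules with endpoint one for a class of graphs of negative type
that includes the case $\Her$ with $q>2$. Ito and Terwilliger \cite{qtet} showed that for the forms graphs, $V$ is a module
for the $q$-tetrahedron algebra, and hence for the quantum affine algebra of $\mathfrak{sl}_2$. This shows what kind of modules to
expect, but not which ones occur. For recent work on the case $\Bil$, see \cite{TW}.
To our knowledge, the irreducible $T$-modules have not previously been listed for any of the three families.
\medskip

\noindent Our purpose is to give the list for all three. It is indexed as follows.

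\begin{definition}\label{def:feas}
\rm Let $\nu=(\nu_1\ge\nu_2\ge\cdots)$ be a partition. Put $k=(N-|\nu|)/2$ and $\delta_j=\nu_{2j-1}-\nu_{2j}$ for $j\ge1$.
Call $\nu$ {\it feasible} whenever $k$ is a nonnegative integer, $(q,k)\ne(2,1)$, and
\begin{enumerate}
\item[$\bullet$] in case $\Bil$: $\sum_j\pm\delta_j=m-n$ for some choice of signs;
\item[$\bullet$] in case $\Alt$: $\delta_j\le1$ for all $j$;
\item[$\bullet$] in case $\Her$: $\delta_j=0$ for all $j$.
\end{enumerate}
For a feasible $\nu$ define
\begin{align}\label{eq:data}
d_j=\nu_{2j}-\nu_{2j+1},\qquad a_j=q^{-j}\,b^{\nu_{2j+1}-N},\qquad d=\sum_{j\ge1}d_j,\qquad r=\frac{N-\nu_1-d}{2}.
\end{align}
The pairs $(a_j,d_j)$ with $d_j>0$ are called the {\it strings} of $\nu$.
\end{definition}

\noindent In Theorem \ref{thm:main} we attach to each feasible $\nu$ an irreducible $T$-module $W_\nu$, with the action given explicitly on a basis.
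We show that:
\begin{enumerate}
\item[$\bullet$] every irreducible $T$-module is isomorphic to some $W_\nu$;
\item[$\bullet$] $W_\nu\cong W_{\nu'}$ if and only if $\nu_1=\nu'_1$ and $\nu,\nu'$ have the same strings;
\item[$\bullet$] $W_\nu$ has endpoint $r$, dual endpoint $r$, diameter $d$, and dimension $\prod_j(d_j+1)$.
\end{enumerate}
We also get the multiplicity of $W_\nu$ in $V$, and the eigenvalues of every subconstituent of $\Gamma$.
In Theorem \ref{thm:quad} we extend the classification to the quadratic forms graphs with $q$ even.
The problem in \cite{DKT} also covers the quadratic forms graphs with $q$ odd and the twisted Grassmann graphs
(see \cite{TanakaWang}); we do not treat those.
\medskip

\noindent Our starting point is an idea of Terwilliger \cite{RL}. For any tridiagonal pair, he uses a bijection between the eigenspaces of $A^*$ and
the split decomposition to express the raising, flat, and lowering maps $R,F,L$ in terms of the split maps $\mathcal R,\mathcal L$.
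For us the two sides carry different information. The maps $\mathcal R,\mathcal L$ are known from \cite{CP,nonnil}, up to some undetermined parameters.
The map $F$ describes adjacency inside the subconstituents of $\Gamma$, and it can be diagonalized using a group that fixes the base vertex.
Comparing the two spectra determines the parameters, and also proves irreducibility.
A vertex stabilizer was used to study $T$ for the Johnson graphs in \cite{TFIL}, and the quantum affine algebra was used for the Grassmann
graphs in \cite{LIW}. In both settings the irreducible modules are thin.
\medskip

\noindent Here is an outline. Section 2 fixes notation. In Section 3 we introduce the generators $A,A^*$.
In Section 4 we describe $\mathcal R,\mathcal L$, and in Section 5 we use them to find the eigenvalues of $F$.
In Section 6 we use the group to split $V$ into $T$-modules $M_\sigma$, and in Section 7 we diagonalize $F$ on each of these.
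Section 8 has the classification. Sections 9 and 10 concern the Hermitian and quadratic forms graphs, respectively.

\section{Preliminaries}
All modules are finite-dimensional and over $\mathbb C$. A partition $\lambda$ is viewed as an infinite weakly decreasing sequence that is
eventually zero; its sum is $|\lambda|$, and $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$.
For an integer sequence $\bi=(i_1,i_2,\ldots)$ that is eventually zero, write $|\bi|=\sum_l i_l$ and $\bi_{>j}=\sum_{l>j}i_l$.
The sequence $\varepsilon_j$ has $1$ in position $j$ and $0$ elsewhere. A matrix $x$ has transpose $x^\top$ and column space $\col(x)$.
On $\mathbb F_{q^2}$ a bar denotes the $q$th power.

\begin{lemma}\label{lem:powers}
Let $e_1>e_2>\cdots>e_s$ be integers, with $s\ge1$. Then for any signs,
\begin{align*}
0<|\pm q^{e_1}\pm\cdots\pm q^{e_s}|<q^{e_1+1}.
\end{align*}
\end{lemma}
\begin{proof} Since $q\ge2$, we have $q^{e_2}+\cdots+q^{e_s}<q^{e_1}$.
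\end{proof}

\noindent Let $\mathbb K$ be a finite field. By Green \cite{green}, the irreducible modules for the groups $\GL_n(\mathbb K)$ $(n\ge0)$ are indexed by the
finitely supported functions from the cuspidal modules to the partitions; see \cite[Chapter~IV]{mac}, \cite[Section~9]{zel}.
Our partitions are the conjugates of those in \cite{mac}, so that a trivial module corresponds to a single row.
Call an irreducible module {\it reduced} whenever its partition at the trivial $\GL_1(\mathbb K)$-module is empty.
Each irreducible $\GL_n(\mathbb K)$-module has a unique name $[\lambda,\rho]$. Here $\lambda$ is its partition at the trivial
$\GL_1(\mathbb K)$-module, and $\rho$ is the reduced $\GL_{n-|\lambda|}(\mathbb K)$-module given by its other partitions.
Parabolic induction obeys the Pieri rule, which reads as follows.

\begin{lemma}\label{lem:pieri}
{\rm (See \cite[Chapter~IV]{mac}, \cite[Section~9]{zel}.)}
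Let $[\mu,\rho]$ be an irreducible $\GL_i(\mathbb K)$-module. Inflate it to the stabilizer in $\GL_n(\mathbb K)$ of an $i$-dimensional subspace,
and induce to $\GL_n(\mathbb K)$. The result is the multiplicity-free sum of the $\GL_n(\mathbb K)$-modules $[\lambda,\rho]$ such that
$\lambda_{j+1}\le\mu_j\le\lambda_j$ for all $j\ge1$.
\end{lemma}

\section{The maps $A,A^*$}
From here through Section 9, $\Gamma$ is a graph from Definition \ref{def:forms}. In this section we choose generators for $T$ whose eigenvalues are powers of $b$.
The material is standard.
\medskip

\noindent The table below defines a group $G$ acting on $X$, along with an element $z\in X$ that depends on one or two column vectors.
\begin{center}
\begin{tabular}{c|c|c|c|c}
case & $G$ & image of $x$ & vectors & $z$\\ \hline
$\Bil$ & $\GL_m(\mathbb F_q)\times\GL_n(\mathbb F_q)$ & $g_1xg_2^\top$ & $u\in\mathbb F_q^m,\ v\in\mathbb F_q^n$ & $uv^\top$\\
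$\Alt$ & $\GL_n(\mathbb F_q)$ & $gxg^\top$ & $u,v\in\mathbb F_q^n$ & $uv^\top-vu^\top$\\
$\Her$ & $\GL_n(\mathbb F_{q^2})$ & $gx\bar g^\top$ & $u\in\mathbb F_{q^2}^n$ & $u\bar u^\top$
\end{tabular}
\end{center}
In each case there are $b^N$ choices for the vectors. The orbits of $G$ are the sets $\Gamma_i=\{x:\partial(x)=i\}$, and the action of $G$ on $V$ commutes with $T$.

\begin{definition}\label{def:AAs}
\rm Define $A,A^*\in{\rm End}(V)$ by
\begin{align*}
A\hat x=b^{-N}\sum\widehat{x+z},\qquad\qquad A^*\hat x=b^{-\partial(x)}\hat x\qquad\qquad(x\in X),
\end{align*}
where the sum is over all choices of the vectors.
\end{definition}

\noindent The distribution of $z$ is $G$-invariant and supported on $\Gamma_0\cup\Gamma_1$. Hence
\begin{align}\label{eq:xieta}
A=\xi I+\eta A_1
\end{align}
for some positive rationals $\xi,\eta$. So $A,A^*$ generate $T$. They are real and symmetric, so $T$ is semisimple, and every irreducible $T$-module occurs in $V$.
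\medskip

\noindent For $x,y\in X$ put $\langle x,y\rangle=\sum x_{ij}y_{ij}\in\mathbb F_q$. The sum is over $i<j$ in case $\Alt$, and over all $i,j$ otherwise.
This pairing is symmetric and nondegenerate. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. The matrix $P$ with $(x,y)$-entry
$\psi(\langle x,y\rangle)$ is symmetric and invertible. Define $E_i=PE^*_iP^{-1}$.

\begin{lemma}\label{lem:fourier}
The following hold for $0\le i,j\le D$:
\begin{enumerate}
\item[\rm (i)] $AP=PA^*$ and $A^*P=PA$, so that $E_iV$ is the eigenspace of $A$ for $b^{-i}$;
\item[\rm (ii)] $E^*_iAE^*_j=0$ and $E_iA^*E_j=0$ if $|i-j|>1$;
\item[\rm (iii)] the $G$-modules $E_iV$ and $E^*_iV$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Column $y$ of $P$ is an eigenvector for $A$, and its eigenvalue is the average of $\psi(\langle z,y\rangle)$.
In cases $\Bil$, $\Alt$ we have $\langle z,y\rangle=u^\top yv$, and the average is $q^{-{\rm rank}\,y}$.
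In case $\Her$ we have $\langle z,y\rangle=u^\top y\bar u$, which in suitable coordinates is $\sum_{l\le\partial(y)}u_l\bar u_l$.
Each summand contributes a factor $q^{-2}(1-(q+1))=b^{-1}$. Thus $AP=PA^*$. Transposing gives $PA=A^*P$.\\
(ii) The first equation holds by \eqref{eq:xieta}. Conjugate it by $P$ to get the second.\\
(iii) For $g\in G$ we have $\langle gx,y\rangle=\langle x,g^\top y\rangle$, where the transpose is componentwise in case $\Bil$.
So ${\rm tr}(E_ig)={\rm tr}(E^*_i(g^\top)^{-1})$, which is the number of points of $\Gamma_i$ fixed by $g^\top$.
The elements $g^\top,g$ are conjugate in $G$, so this number is ${\rm tr}(E^*_ig)$.
\end{proof}

\noindent Lemma \ref{lem:fourier}(ii) has the following consequence.

\begin{lemma}\label{lem:TD}
{\rm (See \cite[Example~1.4, Lemma~4.5]{TD00}.)}
Let $W$ be an irreducible $T$-module. Then $A,A^*$ act on $W$ as a tridiagonal pair. There are integers $r,t,d\ge0$ such that
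$E^*_iW\ne0$ exactly for $r\le i\le r+d$, and $E_iW\ne0$ exactly for $t\le i\le t+d$.
\end{lemma}

\noindent The integers $r,t,d$ are the {\it endpoint}, {\it dual endpoint}, and {\it diameter} of $W$.

\begin{definition}\label{def:RFL}
\rm Define the following elements of $T$:
\begin{align*}
R=\sum_iE^*_{i+1}AE^*_i,\qquad F=\sum_iE^*_iAE^*_i,\qquad L=\sum_iE^*_{i-1}AE^*_i,\qquad C=FA^*.
\end{align*}
Thus $A=R+F+L$, and $C=b^{-i}F$ on $E^*_iV$.
\end{definition}

\section{The maps $\mathcal R,\mathcal L$}
In this section and the next, $W$ is an irreducible $T$-module with endpoint $r$, dual endpoint $t$, and diameter $d$.
We recall a normal form for $A,A^*$ on $W$. Order their eigenvalues as
\begin{align*}
\theta_i=b^{\,i-t-d},\qquad\qquad\theta^*_i=b^{-r-i}\qquad\qquad(0\le i\le d).
\end{align*}

\begin{definition}\label{def:string}
\rm Let $\{(a_j,d_j)\}_{j\ge1}$ consist of nonzero scalars $a_j$ and nonnegative integers $d_j$ that sum to $d$. Put
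\begin{align*}
\varphi_j(i)=a_j(b^i-1)(b^{d_j-i+1}-1).
\end{align*}
We call $\{(a_j,d_j)\}_{j\ge1}$ a {\it string sequence} for $W$ whenever $W$ has a basis
$\{w_\bi: 0\le i_j\le d_j\mbox{ for all }j\}$ such that
\begin{align}
Aw_\bi&=\theta_{|\bi|}\,w_\bi+\sum_jb^{\,\bi_{>j}}\,w_{\bi+\varepsilon_j},\label{eq:Aw}\\
A^*w_\bi&=\theta^*_{|\bi|}\,w_\bi+\sum_j\varphi_j(i_j)\,b^{-\bi_{>j}}\,w_{\bi-\varepsilon_j}.\label{eq:Asw}
\end{align}
A vector whose subscript is out of range is interpreted as zero. The terms $(a_j,d_j)$ with $d_j>0$ are the {\it strings} of the sequence.
The other terms have no effect, and may be inserted or deleted at will.
\end{definition}

\noindent The next result translates theorems of Ito--Terwilliger and Chari--Pressley into our notation.

\begin{proposition}\label{prop:string}
The module $W$ has a string sequence that remains a string sequence under every reordering of its strings.
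\end{proposition}
\begin{proof}
This is clear for $d=0$, so assume $d\ge1$. Pick $p\in\mathbb C$ with $p^2=b$. It is not a root of unity. Write $[i]=(p^i-p^{-i})/(p-p^{-1})$.
The maps $p^{-d}A/\theta_0$ and $p^dA^*/\theta^*_0$ form a tridiagonal pair on $W$, with eigenvalue sequences
$\{p^{2i-d}\}_{i=0}^d$ and $\{p^{d-2i}\}_{i=0}^d$. By Lemma \ref{lem:fourier}(ii) they satisfy the cubic $p$-Serre relations.
By \cite[Section~1]{nonnil}, the space underlying such a pair is an irreducible $U_p(\widehat{\mathfrak{sl}}_2)$-module of type $(1,1)$,
on which the two maps act as $e^+_0+K_0$ and $e^+_1+K_1$.

By \cite[Section~4]{CP}, an irreducible module of this type is a tensor product of evaluation modules, and reordering the factors gives an isomorphic module.
The coproduct sends $K_i\mapsto K_i\otimes K_i$ and $e^+_i\mapsto e^+_i\otimes K_i+1\otimes e^+_i$.
The $j$th factor has a parameter $c_j\ne0$ and a basis $\{v_i\}_{i=0}^{d_j}$ such that
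\begin{align*}
K_0v_i=K_1^{-1}v_i=p^{2i-d_j}v_i,\qquad e^+_0v_i=c_j[i+1]v_{i+1},\qquad e^+_1v_i=[d_j-i+1]v_{i-1}.
\end{align*}
Counting the eigenvalues of $A$ gives $\sum_jd_j=d$. For $v_\bi=v_{i_1}\otimes v_{i_2}\otimes\cdots$ we get
\begin{align*}
Av_\bi&=\theta_{|\bi|}v_\bi+\sum_jf_j\,[i_j+1]\,b^{\,\bi_{>j}}v_{\bi+\varepsilon_j},\\
A^*v_\bi&=\theta^*_{|\bi|}v_\bi+\sum_jf^*_j\,[d_j-i_j+1]\,b^{-\bi_{>j}}v_{\bi-\varepsilon_j},
\end{align*}
where $f_j=\theta_0c_jp^{d_1+\cdots+d_j}$ and $f^*_j=\theta^*_0p^{-d_1-\cdots-d_j}$.
Define $w_\bi=\bigl(\prod_jf_j^{i_j}[1][2]\cdots[i_j]\bigr)v_\bi$. Then \eqref{eq:Aw}, \eqref{eq:Asw} hold with
\begin{align*}
a_j=\theta_0\theta^*_0\,c_j\,p^{-d_j-1}(p-p^{-1})^{-2}.
\end{align*}
This scalar does not depend on the position of the factor in the tensor product.
\end{proof}

\noindent Fix any string sequence for $W$. Define $\mathcal R_j,\mathcal L_j\in{\rm End}(W)$ by
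\begin{align*}
\mathcal R_jw_\bi=b^{\,\bi_{>j}}w_{\bi+\varepsilon_j},\qquad\qquad
\mathcal L_jw_\bi=\varphi_j(i_j)\,b^{-\bi_{>j}}w_{\bi-\varepsilon_j}.
\end{align*}
Put $\mathcal R=\sum_j\mathcal R_j$ and $\mathcal L=\sum_j\mathcal L_j$, and let $U_i$ be the span of $\{w_\bi:|\bi|=i\}$.
In the language of \cite{TD00,RL}, the sequence $\{U_i\}_{i=0}^d$ is a split decomposition of $W$, and $\mathcal R,\mathcal L$ are its split raising and lowering maps.

\section{How $F$ is related to the strings}
We keep the module $W$ and the string sequence from Section 4. We now transport $F$ to the split decomposition and read off its eigenvalues.
\medskip

\noindent By \eqref{eq:Asw}, each $v\in E^*_{r+i}W$ lies in $U_0+\cdots+U_i$. Let $\Psi v$ be its component in $U_i$.
Since $\{\theta^*_i\}_{i=0}^d$ are distinct, $\Psi:E^*_{r+i}W\to U_i$ is a bijection.
The following result of Terwilliger is our main tool, so we include a proof.

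\begin{lemma}\label{lem:diagram}
{\rm (See \cite[Theorem~8.10]{RL}.)}
For $0\le i\le d$ there is a commutative diagram
\begin{align*}
\begin{CD}
E^*_{r+i}W @>F>> E^*_{r+i}W\\
@V\Psi VV @VV\Psi V\\
U_i @>>{\theta_iI+\frac{\mathcal R\mathcal L}{\theta^*_i-\theta^*_{i-1}}+\frac{\mathcal L\mathcal R}{\theta^*_i-\theta^*_{i+1}}}> U_i
\end{CD}
\end{align*}
in which the $\mathcal R\mathcal L$ term is omitted if $i=0$, and the $\mathcal L\mathcal R$ term is omitted if $i=d$.
\end{lemma}
\begin{proof}
Let a subscript $l$ indicate the component in $U_l$. For $v\in E^*_{r+i}W$, the equation $A^*v=\theta^*_iv$ gives
$v_{i-1}=\mathcal Lv_i/(\theta^*_i-\theta^*_{i-1})$. Applied to $Rv$, the same fact gives
$(Rv)_i=\mathcal L(Rv)_{i+1}/(\theta^*_{i+1}-\theta^*_i)$. The components of $Av=Rv+Fv+Lv$ in $U_{i+1}$ and $U_i$ are
\begin{align*}
\mathcal Rv_i=(Rv)_{i+1},\qquad\qquad\theta_iv_i+\mathcal Rv_{i-1}=(Rv)_i+(Fv)_i.
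\end{align*}
Solve for $(Fv)_i=\Psi Fv$.
\end{proof}

\begin{theorem}\label{thm:spec}
For $0\le i\le d$ the eigenvalues of $C$ on $E^*_{r+i}W$, counted with multiplicity, are
\begin{align}\label{eq:spec}
b^{-r-t-d}+\sum_ja_j\bigl(1+b^{d_j+1}-(b+1)b^{i_j}\bigr)\qquad\qquad(0\le i_j\le d_j,\quad|\bi|=i).
\end{align}
\end{theorem}
\begin{proof}
We have $\theta_i\theta^*_i=b^{-r-t-d}$ and $\theta^*_{i\mp1}=b^{\pm1}\theta^*_i$. So by Lemma \ref{lem:diagram},
\begin{align*}
\Psi C\Psi^{-1}=b^{-r-t-d}I+\frac{\mathcal R\mathcal L-b\,\mathcal L\mathcal R}{1-b}\qquad\mbox{on }U_i.
\end{align*}
The numerator is the sum over $j,l$ of $\mathcal R_j\mathcal L_l-b\,\mathcal L_l\mathcal R_j$.
For $j>l$ this term is zero, since the coefficient in $\mathcal L_l$ contains $b^{-i_j}$ and the coefficient in $\mathcal R_j$ does not involve $i_l$.
For $j<l$ the term sends $w_\bi$ to a multiple of $w_{\bi+\varepsilon_j-\varepsilon_l}$, whose subscript is lexicographically greater than $\bi$.
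For $j=l$, since $\varphi_j(0)=\varphi_j(d_j+1)=0$, the term multiplies $w_\bi$ by
\begin{align*}
\varphi_j(i_j)-b\,\varphi_j(i_j+1)=(1-b)\,a_j\bigl(1+b^{d_j+1}-(b+1)b^{i_j}\bigr).
\end{align*}
Hence $\Psi C\Psi^{-1}$ is triangular, with diagonal entries \eqref{eq:spec}.
\end{proof}

\begin{remark}\rm
Up to a scalar, $\mathcal R\mathcal L-b\,\mathcal L\mathcal R$ is an imaginary root vector of the quantum affine algebra.
Its triangular action on tensor products is familiar from the theory of $q$-characters \cite{FR}.
Lemma \ref{lem:diagram} is what makes this spectrum visible in the graph.
\end{remark}

\section{The $T$-modules $M_\sigma$}
We return to the whole space $V$. For an irreducible $G$-module $\sigma$ put $M_\sigma={\rm Hom}_G(\sigma,V)$. This is a $T$-module, and
\begin{align}\label{eq:iso}
V\cong\bigoplus_\sigma\sigma\otimes M_\sigma.
\end{align}
In this section we find a basis for each $M_\sigma$.
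\medskip

\noindent For $i\ge0$ let $Y_i$ be the set of invertible matrices of the relevant kind: arbitrary of size $i\times i$, alternating of size $2i\times2i$,
or Hermitian of size $i\times i$. Let $G_i$ be the group $G$ for that size.
For $k\ge0$ let $\mathcal A_k$ be the set of
\begin{enumerate}
\item[$\bullet$] all reduced $\GL_k(\mathbb F_q)$-modules, in case $\Bil$;
\item[$\bullet$] reduced $\GL_{2k}(\mathbb F_q)$-modules whose partitions have only even parts, in case $\Alt$;
\item[$\bullet$] reduced $\GL_k(\mathbb F_{q^2})$-modules whose character is fixed by $g\mapsto\bar g$, in case $\Her$.
\end{enumerate}
For a partition $\mu$ and $\rho\in\mathcal A_k$, let $\tau(\mu,\rho)$ denote $[\mu,\rho]\boxtimes[\mu,\rho]$, $[2\mu,\rho]$, $[\mu,\rho]$ in the respective cases.

\begin{lemma}\label{lem:Y}
{\rm (See \cite{BKS,gow}.)}
The $G_i$-module $\mathbb CY_i$ is the multiplicity-free sum of the modules $\tau(\mu,\rho)$ with $\rho\in\mathcal A_k$ and $k+|\mu|=i$.
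The set $\mathcal A_k$ is empty if and only if $(q,k)=(2,1)$.
\end{lemma}
\begin{proof}
In case $\Bil$ the first assertion is the decomposition of the group algebra of $\GL_i(\mathbb F_q)$, since twisting a module by
$g\mapsto(g^\top)^{-1}$ gives its dual.
In case $\Alt$ we have $Y_i=\GL_{2i}(\mathbb F_q)/{\rm Sp}_{2i}(\mathbb F_q)$. By \cite{BKS} the constituents of $\mathbb CY_i$ are the irreducible
modules whose partitions have only even parts, each appearing once.
In case $\Her$ we have $Y_i=\GL_i(\mathbb F_{q^2})/{\rm U}_i(q)$. By \cite{gow} the constituents are the irreducible modules fixed by $g\mapsto\bar g$,
each appearing once. This automorphism sends $[\mu,\rho]$ to $[\mu,\bar\rho]$.

In each case the number of constituents equals the number of conjugacy classes of $\GL_i(\mathbb F_q)$.
For $\Alt$, halve the partitions. For $\Her$, use Brauer's permutation lemma, noting that a class is fixed exactly when its invariant factors are defined over $\mathbb F_q$.
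A class of $\GL_i(\mathbb F_q)$ amounts to a partition $\mu$, which records the Jordan blocks for the eigenvalue $1$, together with a class of
$\GL_{i-|\mu|}(\mathbb F_q)$ without eigenvalue $1$. By induction on $k$, it follows that $|\mathcal A_k|$ is the number of classes of
$\GL_k(\mathbb F_q)$ without eigenvalue $1$. This number is zero only for $(q,k)=(2,1)$.
\end{proof}

\noindent For $0\le i\le D$ view $Y_i$ as a subset of $\Gamma_i$, by placing its matrices in the upper left corner.
The $G$-translates of $Y_i$ partition $\Gamma_i$ according to column space and row space.
The stabilizer of $Y_i$ is a parabolic subgroup that acts on $Y_i$ through $G_i$. Consequently
\begin{align}\label{eq:Vmu}
E^*_iV=\bigoplus V(\mu,\rho)\qquad\qquad(\rho\in\mathcal A_k,\quad k+|\mu|=i),
\end{align}
where $V(\mu,\rho)$ is the $G$-module generated by $\tau(\mu,\rho)\subseteq\mathbb CY_i$.
It is induced from $\tau(\mu,\rho)$ as in Lemma \ref{lem:pieri}, on both factors in case $\Bil$.

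\begin{definition}\label{def:adm}
\rm An irreducible $G$-module $\sigma$ is {\it admissible} whenever it has the form below with $\rho\in\mathcal A_k$ for some $k$,
and the indicated sequence $\nu=\nu(\sigma)$ is a partition.
\begin{center}
\begin{tabular}{c|c|c|c}
case & $\sigma$ & $\nu_{2j-1}$ & $\nu_{2j}$\\ \hline
$\Bil$ & $[\alpha,\rho]\boxtimes[\beta,\rho]$ & $\max(\alpha_j,\beta_j)$ & $\min(\alpha_j,\beta_j)$\\
$\Alt$ & $[\alpha,\rho]$ & $\lceil\alpha_j/2\rceil$ & $\lfloor\alpha_j/2\rfloor$\\
$\Her$ & $[\alpha,\rho]$ & $\alpha_j$ & $\alpha_j$
\end{tabular}
\end{center}
Let $B(\nu)$ be the set of partitions $\mu$ such that $\nu_{2j+1}\le\mu_j\le\nu_{2j}$ for all $j\ge1$.
\end{definition}

\begin{proposition}\label{prop:M}
The following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[\rm (i)] $M_\sigma\ne0$ if and only if $\sigma$ is admissible. In this event $M_\sigma$ has a basis $\{v_\mu\}_{\mu\in B(\nu)}$ such that
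$v_\mu$ maps $\sigma$ into $V(\mu,\rho)$. In particular $v_\mu\in E^*_{k+|\mu|}M_\sigma$.
\item[\rm (ii)] $\dim E_iM_\sigma=\dim E^*_iM_\sigma$ for $0\le i\le D$.
\item[\rm (iii)] The partitions $\nu(\sigma)$ with $\sigma$ admissible are exactly the feasible partitions, and $k=(N-|\nu|)/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{lem:pieri}, $\sigma$ occurs in $V(\mu,\rho)$ at most once. It occurs precisely when it has the form in Definition \ref{def:adm} and
$\nu_{2j+1}\le\mu_j\le\nu_{2j}$ for all $j$. Such a $\mu$ exists precisely when $\nu$ is a partition. Now use \eqref{eq:Vmu}.\\
(ii) By Lemma \ref{lem:fourier}(iii).\\
(iii) In the three cases we have $(|\alpha|,|\beta|)=(m-k,n-k)$, $|\alpha|=n-2k$, $|\alpha|=n-k$, respectively.
So $|\nu|=N-2k$, and $\nu$ is feasible by the table and Lemma \ref{lem:Y}.
Conversely let $\nu$ be feasible, and pick $\rho\in\mathcal A_k$. In case $\Bil$, assign $\nu_{2j-1},\nu_{2j}$ to $\alpha_j,\beta_j$ in the order dictated by the sign of $\delta_j$ in Definition \ref{def:feas}.
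In case $\Alt$ take $\alpha_j=\nu_{2j-1}+\nu_{2j}$, and in case $\Her$ take $\alpha_j=\nu_{2j}$.
\end{proof}

\section{How $F$ acts on $M_\sigma$}
Let $\sigma$ be admissible, with $\nu=\nu(\sigma)$ and $a_j,d_j,d,r$ as in \eqref{eq:data}.
In this section we show that each $v_\mu$ is an eigenvector for $C$, and we find the eigenvalue.
\medskip

\noindent For $\mu\in B(\nu)$ put $i_j=\mu_j-\nu_{2j+1}$. Then $0\le i_j\le d_j$ and $k+|\mu|=r+|\bi|$. Define
\begin{align}\label{eq:gamma}
\gamma_\nu(\mu)=b^{-2r-d}+\sum_ja_j\bigl(1+b^{d_j+1}-(b+1)b^{i_j}\bigr).
\end{align}
Substituting \eqref{eq:data} and shifting the index in the terms $q^{-j}b^{\nu_{2j+1}}$, we get the convergent series
\begin{align}\label{eq:gamma2}
b^N\gamma_\nu(\mu)=\sum_{j\ge1}q^{-j}\bigl(q\,b^{\nu_{2j-1}}+b^{\nu_{2j}+1}-(b+1)b^{\mu_j}\bigr).
\end{align}

\begin{lemma}\label{lem:trace}
The trace of $F$ on $M_\sigma$ is $\sum_{\mu\in B(\nu)}b^{k+|\mu|}\gamma_\nu(\mu)$.
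\end{lemma}
\begin{proof}
On $M_\sigma$ we have ${\rm tr}\,F={\rm tr}\,A={\rm tr}\,A^*=\sum_\bi b^{-r-|\bi|}$, by Proposition \ref{prop:M}(i),(ii).
Summing geometric series gives $\sum_{i=0}^{d_j}b^i\bigl(1+b^{d_j+1}-(b+1)b^i\bigr)=0$.
So by \eqref{eq:gamma} the sum in the statement equals $\sum_\bi b^{-r-d+|\bi|}$. Replace each $i_j$ by $d_j-i_j$.
\end{proof}

\noindent We bring in two auxiliary operators. Define $S\in{\rm End}(V)$ by $S\hat x=\sum\widehat{x+z}$, summed over those vectors such that
\begin{align*}
u\in\col(x),\qquad v\in\col(x^\top),\qquad\partial(x+z)=\partial(x).
\end{align*}
In case $\Her$ the condition on $v$ is absent. The map $S$ commutes with $G$ and preserves $\mathbb CY_i$, which is multiplicity-free.
So $S$ acts on $V(\mu,\rho)\subseteq E^*_iV$ as a scalar. Write this scalar as $b^is(\mu,\rho)$.
It can be computed inside $\mathbb CY_i$, so it does not depend on $m,n$.

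Next, for $l\ge0$ consider the following central element in the group algebra of $\GL_l(\mathbb F_q)$:
\begin{align*}
\Omega=q^{-l}\sum(I+uw^\top),
\end{align*}
where the formal sum is over all $u,w\in\mathbb F_q^l$ with $1+w^\top u\ne0$. Let $\omega[\lambda,\rho]$ be the scalar by which $\Omega$ acts on $[\lambda,\rho]$.

\begin{lemma}\label{lem:C}
For $\mu\in B(\nu)$ the map $b^NC$ multiplies $v_\mu$ by
\begin{align*}
&\frac{q\,\omega[\alpha,\rho]+q\,\omega[\beta,\rho]-(q+1)\,\omega[\mu,\rho]}{q-1}&&\mbox{in case }\Bil,\\
&\frac{q(q+1)\,\omega[\alpha,\rho]-(q^2+1)\,\omega[2\mu,\rho]}{q-1}&&\mbox{in case }\Alt,\\
&s(\mu,\rho)&&\mbox{in case }\Her.
\end{align*}
\end{lemma}
\begin{proof}
Put $i=k+|\mu|$ and let $x\in\Gamma_i$. In case $\Her$, adding $z$ increases the rank whenever $u\notin\col(x)$. So $b^NF=S$, as required.

Assume case $\Bil$ or $\Alt$, and put $m=n$ in the latter. Define $S'\hat x=\sum\widehat{x+z}$, summed over $u\notin\col(x)$ and $v\in\col(x^\top)$.
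Let $g=I+uw^\top$ act on $x$, through the first factor of $G$ in case $\Bil$. The image is $x+z$, where $v=x^\top w$.
Each $v\in\col(x^\top)$ arises from $q^mb^{-i}$ vectors $w$, and these form a coset of $\ker x^\top$.
If $u\in\col(x)$ then $w^\top u$ is constant on this coset. Moreover the rank is preserved exactly when $1+w^\top u\ne0$,
because otherwise $g$ kills the nonzero vector $u\in\col(x)$.
If $u\notin\col(x)$ then $w^\top u$ takes each value equally often on the coset; in particular $x+z\in\Gamma_i$. Therefore
\begin{align}\label{eq:Omega}
b^i\,\Omega=S+(1-q^{-1})S'\qquad\mbox{on }E^*_iV.
\end{align}
When the matrices are square with size equal to the rank of $x$, we have $S'=0$ on $E^*_iV$.
This shows that $s(\mu,\rho)$ equals $\omega[\mu,\rho]$ in case $\Bil$ and $\omega[2\mu,\rho]$ in case $\Alt$.

In case $\Bil$, the rank increases when $u\notin\col(x)$ and $v\notin\col(x^\top)$. So $b^NF=S+S'+S''$, where $S''$ is the analog of $S'$ for the second factor of $G$.

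In case $\Alt$, the rank increases when $u,v$ are independent modulo $\col(x)$. The pairs $(u,v)$ that span a line modulo $\col(x)$ fall into $q+1$ classes,
according to the linear relation that they satisfy. The group ${\rm SL}_2(\mathbb F_q)$ acts on the pairs without changing $z$, and permutes these classes transitively.
One class gives $S'$. So $b^NF=S+(q+1)S'$.

To finish, eliminate $S',S''$ using \eqref{eq:Omega}, and recall that $C=b^{-i}F$ on $E^*_iV$.
\end{proof}

\begin{theorem}\label{thm:C}
We have $Cv_\mu=\gamma_\nu(\mu)v_\mu$ for all $\mu\in B(\nu)$.
\end{theorem}
\begin{proof}
We claim that
\begin{align}
\omega[\lambda,\rho]&=(q-1)\sum_{j\ge1}q^{-j}q^{\lambda_j},\label{eq:om}\\
s(\lambda,\rho)&=(q-1)\sum_{j\ge1}q^{-j}(-q)^{\lambda_j}\qquad\mbox{in case }\Her.\label{eq:s}
\end{align}
By Definition \ref{def:adm}, the quantity $q\,b^{\nu_{2j-1}}+b^{\nu_{2j}+1}$ equals
\begin{align*}
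q^{\alpha_j+1}+q^{\beta_j+1},\qquad\qquad q(q+1)q^{\alpha_j},\qquad\qquad0
\end{align*}
in the cases $\Bil$, $\Alt$, $\Her$, respectively. So if the right-hand sides of \eqref{eq:om}, \eqref{eq:s} are substituted into Lemma \ref{lem:C}, the outcome is \eqref{eq:gamma2}.
It remains to prove the claim.

We prove \eqref{eq:om} for $\GL_l(\mathbb F_q)$ by induction on $l$. For $l=0$ both sides are $1$.
For $l\ge1$ consider case $\Bil$ with $m=n=l$, and the admissible module $\sigma=[\lambda,\rho]\boxtimes[\lambda,\rho]$.
We have $\lambda\in B(\nu)$, and induction gives $\omega[\mu,\rho]$ for every other $\mu\in B(\nu)$.
Compute the trace of $F$ on $M_\sigma$ from Lemma \ref{lem:C}, and equate it with the value in Lemma \ref{lem:trace}.
This gives a linear equation for $\omega[\lambda,\rho]$, in which the coefficient of the unknown is
\begin{align*}
\frac{q^{-2l}}{q-1}\Bigl(2q\sum_{\mu\in B(\nu)}q^{k+|\mu|}-(q+1)q^l\Bigr).
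\end{align*}
The coefficient is positive, since $k+|\lambda|=l$. By the previous paragraph the right-hand side of \eqref{eq:om} is a solution, so \eqref{eq:om} holds.

We prove \eqref{eq:s} by induction on $l=k+|\lambda|$. For $l=0$ both sides are $1$. For $l\ge1$ consider case $\Her$ with $n=l$ and $\sigma=[\lambda,\rho]$.
The same comparison of traces gives a linear equation for $s(\lambda,\rho)$, with coefficient $b^{\,l-N}\ne0$. The right-hand side of \eqref{eq:s} is a solution.
\end{proof}

\noindent The scalars \eqref{eq:om} can also be extracted from Green's character formulas \cite{green}. We used the trace argument because it gives \eqref{eq:s} as well.

\section{The irreducible $T$-modules}
We now compare Theorems \ref{thm:spec} and \ref{thm:C}. As in Section 7, $\sigma$ is admissible and $a_j,d_j,d,r$ come from $\nu=\nu(\sigma)$.

\begin{proposition}\label{prop:irr}
The $T$-module $M_\sigma$ is irreducible, with endpoint $r$, dual endpoint $r$, and diameter $d$.
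The strings of any string sequence for $M_\sigma$ are, up to order, the strings of $\nu$.
\end{proposition}
\begin{proof}
We have $|a_jb^h|=q^{-j}|b|^{\nu_{2j+1}+h-N}$. Since $\nu$ is weakly decreasing,
\begin{align}\label{eq:distinct}
|a_jb^h|>|a_lb^{h'}|\qquad\qquad(j<l,\quad0\le h\le d_j,\quad0\le h'\le d_l).
\end{align}
Thus the numbers $|a_jb^h|$ $(j\ge1,\ 0\le h\le d_j)$ are distinct powers of $q$.

By Proposition \ref{prop:M}(i), $E^*_iM_\sigma=0$ unless $r\le i\le r+d$, and $\dim E^*_rM_\sigma=1$.
Choose an irreducible submodule $W\subseteq M_\sigma$ with $E^*_rW\ne0$. It has endpoint $r$.
Let $t$ be its dual endpoint, $d'$ its diameter, and $\{(a'_j,d'_j)\}_{j\ge1}$ any string sequence for it.
On each $E^*_{r+i}W$, the eigenvalues of $C$ form a submultiset of those on $E^*_{r+i}M_\sigma$. For $i=0$, Theorems \ref{thm:spec} and \ref{thm:C} give
\begin{align}\label{eq:bottom}
b^{-r-t-d'}+b\sum_ja'_j(b^{d'_j}-1)=b^{-2r-d}+b\sum_ja_j(b^{d_j}-1).
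\end{align}
Subtract this common value from all the eigenvalues and divide by $1-b^2$. For each $i$ we get an inclusion of multisets
\begin{align}\label{eq:incl}
\Bigl\{\sum_j\sum_{h=0}^{i_j-1}a'_jb^h\ :\ 0\le i_j\le d'_j,\ |\bi|=i\Bigr\}\subseteq
\Bigl\{\sum_j\sum_{h=0}^{i_j-1}a_jb^h\ :\ 0\le i_j\le d_j,\ |\bi|=i\Bigr\}.
\end{align}

Take $i=1$ in \eqref{eq:incl}. The $a'_j$ with $d'_j>0$ form a submultiset of the $a_j$ with $d_j>0$.
Neither \eqref{eq:bottom} nor \eqref{eq:incl} depends on the order of the strings, so we may relabel and assume $a'_j=a_j$ for all $j$.

We next show $d'_j\le d_j$. Suppose $d'_j>d_j$, and take $\bi=(d_j+1)\varepsilon_j$ on the left of \eqref{eq:incl}.
Then there are integers $0\le i_l\le d_l$ $(l\ge1)$ such that
\begin{align*}
\sum_{h=i_j}^{d_j}a_jb^h-\sum_{l\ne j}\sum_{h=0}^{i_l-1}a_lb^h=0.
\end{align*}
The first sum is nonempty, so this contradicts Lemma \ref{lem:powers}.

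Finally we show $d'_j=d_j$. Put $e=(r+d)-(t+d')$. Since $E_{t+d'}M_\sigma\ne0$, Proposition \ref{prop:M}(ii) gives $e\ge0$.
Multiply \eqref{eq:bottom} by $b^{2r+d}=b^{N-\nu_1}$ to get
\begin{align*}
b^e-1=b\,\Sigma,\qquad\qquad\Sigma=b^{N-\nu_1}\sum_{j:\,d'_j<d_j}\bigl(a_jb^{d_j}-a_jb^{d'_j}\bigr).
\end{align*}
Expand $\Sigma$, with $j$ increasing. By \eqref{eq:distinct} the absolute values of its terms are strictly decreasing powers of $q$.
They are at most $q^{-1}|b|^{\nu_2-\nu_1}\le q^{-1}$.

Suppose $b<0$. By Lemma \ref{lem:powers} we have $|\Sigma|<1$, so $|b^e-1|<|b|$. As $b\le-2$, this forces $e=0$.
Suppose instead $b>0$. Then $\Sigma$ has an even number of terms and these alternate in sign, so $\Sigma<q^{-1}$.
Thus $b^e-1<b/q\le b-1$, and again $e=0$.

We conclude that $\Sigma=0$. By Lemma \ref{lem:powers} the sum defining $\Sigma$ is empty, so $d'_j=d_j$ for all $j$.
Now $\dim W=\prod_j(d_j+1)=\dim M_\sigma$, so $W=M_\sigma$. Also $d'=d$, and $e=0$ gives $t=r$.
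\end{proof}

\noindent The following is our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a bilinear, alternating, or Hermitian forms graph. Then {\rm (i)--(iv)} hold.
\begin{enumerate}
\item[\rm (i)] For each feasible partition $\nu$ there is an irreducible $T$-module $W_\nu$ with a basis $\{w_\bi:0\le i_j\le d_j\}$ such that
\begin{align*}
Aw_\bi&=b^{\,|\bi|-r-d}\,w_\bi+\sum_jb^{\,\bi_{>j}}\,w_{\bi+\varepsilon_j},\\
A^*w_\bi&=b^{-r-|\bi|}\,w_\bi+\sum_ja_j(b^{i_j}-1)(b^{d_j-i_j+1}-1)\,b^{-\bi_{>j}}\,w_{\bi-\varepsilon_j},
\end{align*}
where $a_j,d_j,d,r$ are given by \eqref{eq:data}. It has endpoint $r$, dual endpoint $r$, and diameter $d$.
\item[\rm (ii)] Every irreducible $T$-module is isomorphic to $W_\nu$ for some feasible $\nu$.
\item[\rm (iii)] $W_\nu\cong W_{\nu'}$ if and only if $\nu_1=\nu'_1$ and $\nu,\nu'$ have the same strings.
\item[\rm (iv)] As a module for $G$ and $T$, we have $V\cong\bigoplus\sigma\otimes W_{\nu(\sigma)}$, summed over the admissible $\sigma$.
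So the multiplicity of $W_\nu$ in $V$ is the sum of $\dim\sigma$ over the admissible $\sigma$ with $W_{\nu(\sigma)}\cong W_\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i), (ii), (iv) Let $\sigma$ be admissible and $\nu=\nu(\sigma)$. By Propositions \ref{prop:string} and \ref{prop:irr}, $M_\sigma$ is irreducible and has a basis as in (i).
Now apply \eqref{eq:iso} and Proposition \ref{prop:M}(i),(iii).\\
(iii) Isomorphic modules have the same $r,d$, and hence the same $\nu_1=N-2r-d$. They also have the same string sequences, so $\nu,\nu'$ have the same strings by
Proposition \ref{prop:irr}. Conversely, $\nu_1$ and the strings determine $r,d$, and the order of the strings is determined by \eqref{eq:distinct}. So they determine the formulas in (i).
\end{proof}

\begin{corollary}\label{cor:T}
The algebra $T$ is a direct sum of full matrix algebras, with one summand of degree $\prod_j(\nu_{2j}-\nu_{2j+1}+1)$ for each isomorphism class of modules $W_\nu$.
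Within each family, for matrices of a given size, the isomorphism type of the algebra $T$ is the same for all $q>2$.
\end{corollary}
\begin{proof} The algebra $T$ is semisimple. For $q>2$, neither feasibility nor the criterion in Theorem \ref{thm:main}(iii) depends on $q$.
\end{proof}

\begin{corollary}\label{cor:shape}
For an indeterminate $y$,
\begin{align*}
\sum_i(\dim E^*_iW_\nu)\,y^i=y^r\prod_j(1+y+\cdots+y^{d_j}).
\end{align*}
The module $W_\nu$ is thin if and only if $\nu$ has at most one string. Every finite sequence $d_1,d_2,\ldots$ of positive integers occurs in each of the three families.
\end{corollary}
\begin{proof} The first two assertions follow from Theorem \ref{thm:main}(i). For the last, let $\lambda$ be the partition with $\lambda_j-\lambda_{j+1}=d_j$.
Then $\nu=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)$ is feasible when $N=|\nu|$, where we take $m=n$ in case $\Bil$.
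\end{proof}

\begin{corollary}\label{cor:sub}
For $0\le i\le D$, the eigenvalues of the subgraph induced on $\Gamma_i$ are the numbers $(b^i\gamma_\nu(\mu)-\xi)/\eta$,
where $\nu$ is feasible, $\mu\in B(\nu)$, and $k+|\mu|=i$.
\end{corollary}
\begin{proof} Combine \eqref{eq:xieta}, \eqref{eq:iso}, Proposition \ref{prop:M}, and Theorem \ref{thm:C}.
\end{proof}

\section{Assuming $\Gamma$ is a Hermitian forms graph}
In this section we restrict to the case $\Her$, where the classification takes a particularly simple form.
The feasible partitions are $\nu=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)$, where $\lambda$ is a partition such that
\begin{align}\label{eq:her}
|\lambda|\le n,\qquad\qquad|\lambda|\ne n-1\quad\mbox{if }q=2.
\end{align}
Here $d_j=\lambda_j-\lambda_{j+1}$, $d=\lambda_1$, and $r=n-\lambda_1$.

\begin{theorem}\label{thm:her}
The isomorphism classes of irreducible $T$-modules are in bijection with the partitions $\lambda$ that satisfy \eqref{eq:her}.
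For $q>2$, the dimension of $T$ is the coefficient of $y^n$ in
\begin{align*}
\frac1{1-y}\prod_{j\ge1}\frac{1+y^j}{(1-y^j)^3}=1+5y+18y^2+54y^3+\cdots.
\end{align*}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}(iii), it suffices for the first assertion to recover $\lambda$ from $\lambda_1$ and the set of strings.
List the strings by decreasing $|a_j|$, which by \eqref{eq:distinct} is the order of increasing $j$.
For a string $(a_j,d_j)$ we get $\lambda_{j+1}$ by subtracting from $\lambda_1$ the lengths $d_l$ of this string and the preceding ones.
Then $|a_j|=q^{\lambda_{j+1}-j-N}$ gives $j$. This determines $\lambda$.

For the second assertion use Corollary \ref{cor:T}, together with $|\lambda|=\sum_jjd_j$ and $\sum_{h\ge0}(h+1)^2y^h=(1+y)/(1-y)^3$.
\end{proof}

\begin{remark}\rm
Let $n\ge2$ and $q>2$. The modules with endpoint one correspond to $\lambda=(n-1)$ and $\lambda=(n-1,1)$.
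Their dimensions are $n$ and $2n-2$, in agreement with \cite{mik}.
\end{remark}

\section{The quadratic forms graphs in characteristic two}
In this final section $q$ is even and $n\ge2$. Let $X'={\rm Sym}^2(\mathbb F_q^n)$ be the space of homogeneous quadratic polynomials in $n$ variables.
For $x\in X'$ there is a smallest subspace $Z\subseteq\mathbb F_q^n$ such that $x\in{\rm Sym}^2Z$; its dimension is the rank of $x$.
The {\it quadratic forms graph} $\Gamma'$ has vertex set $X'$, two vertices being adjacent whenever their difference has rank $1$ or $2$.
\medskip

\noindent Let $\Gamma$ be the alternating forms graph on the matrices of size $n+1$, and keep the notation of Section 3 for $\Gamma$.
Thus $b=q^2$ and $\eta=|{\rm SL}_2(\mathbb F_q)|\,q^{-2n-2}=(q^2-1)q^{-2n-1}$.
Egawa \cite{egawa} showed that $\Gamma'$ is distance-regular, with the same intersection numbers as $\Gamma$.
Let $A'_1$ be the adjacency matrix of $\Gamma'$. Put $A'=\xi I+\eta A'_1$, and let $A'^*$ be the diagonal matrix with $(x,x)$-entry $b^{-{\rm dist}(0,x)}$.
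These generate the subconstituent algebra of $\Gamma'$.
\medskip

\noindent We will pass from $\Gamma'$ to $\Gamma$ through the symmetric matrices. Their duality with quadratic forms, and their relation to alternating matrices in characteristic two,
are known; see \cite{WWMM} and \cite[Section~9.5]{BCN}. We verify the facts that we need.
The characters of $X'$ are the functions $\chi_y$, where $y$ is a symmetric $n\times n$ matrix and $\chi_y(uv)=\psi(u^\top yv)$ for $u,v\in\mathbb F_q^n$.
Given $y$, define $w\in\mathbb F_q^n$ by $w_i^2=y_{ii}$, and put
\begin{align*}
\tilde y=\begin{pmatrix}y+ww^\top&w\\ w^\top&0\end{pmatrix}.
\end{align*}
The map $y\mapsto\tilde y$ is a bijection from the symmetric matrices to $X$.

\begin{lemma}\label{lem:quad}
For symmetric matrices $y,y'$ we have
\begin{enumerate}
\item[\rm (i)] $\partial(\tilde y-\tilde y')=\partial(\widetilde{y-y'})$;
\item[\rm (ii)] $A'\chi_y=b^{-\partial(\tilde y)}\chi_y$.
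\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=\{u:w^\top u=0\}$ have codimension $c\in\{0,1\}$. Since $u^\top yu=(w^\top u)^2$, the restriction of $y$ to $H$ is alternating. Let $2h$ be its rank.
An alternating matrix with border $w$ has rank equal to $2c$ plus the rank of its upper left block on $H$. In particular $\partial(\tilde y)=h+c$.\\
(i) The two matrices have the same border $w-w'$. The form $ww^\top-w'w'^\top$ vanishes on the kernel of this border, so there both upper left blocks restrict to $y-y'$.\\
(ii) Let $I_l$ be the number of $l$-dimensional subspaces $Z$ on which $y$ vanishes identically.
The sum of $\chi_y$ over ${\rm Sym}^2Z$ is $|{\rm Sym}^2Z|$ for such $Z$, and zero for other $Z$.
A form of rank $2$ lies in ${\rm Sym}^2Z$ for one plane $Z$, and a form of rank $1$ does so for $(q^{n-1}-1)/(q-1)$ planes.
Writing $\equiv$ for equality up to an additive constant independent of $y$, the eigenvalue of $A'_1$ for $\chi_y$ is therefore
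\begin{align*}
\vartheta\equiv q^3I_2-q\,\frac{q^{n-1}-q}{q-1}\,I_1.
\end{align*}
Count the vectors in $H$, and the pairs $u,v\in H$ with $u^\top yv=0$, according to their span:
\begin{align*}
q^{n-c}&=1+(q-1)I_1,\\
q^{2n-2c-1}\bigl(1+(q-1)q^{-2h}\bigr)&=1+(q^2-1)I_1+(q^2-1)(q^2-q)I_2.
\end{align*}
Eliminating $I_1,I_2$ yields
\begin{align*}
\vartheta\equiv\frac{q^{2n+1}}{q^2-1}\,q^{-2(h+c)}+\frac{q^{2n}}{(q-1)^2}\Bigl(\frac{q^{1-2c}}{q+1}-q^{-c}\Bigr).
\end{align*}
The expression in parentheses is $-1/(q+1)$ for both values of $c$. So $\xi+\eta\vartheta\equiv b^{-\partial(\tilde y)}$.
At $y=0$ both sides are $1$, since $\Gamma,\Gamma'$ have the same valency. Hence they are equal for all $y$.
\end{proof}

\begin{theorem}\label{thm:quad}
For $q$ even, there is a linear bijection $\mathbb C^{X'}\to V$ that carries $A'$ to $A$ and $A'^*$ to $A^*$.
Consequently $\Gamma'$ and $\Gamma$ have isomorphic subconstituent algebras. The irreducible modules for $\Gamma'$ and their multiplicities are
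those of Theorem \ref{thm:main} in case $\Alt$, with $N=n+1$.
\end{theorem}
\begin{proof}
Column $0$ of $A^*P=PA$ shows that $b^{-\partial(x)}=\xi+\eta|X|(E_1)_{x,0}$ for $x\in X$.
In a distance-regular graph, an entry of a primitive idempotent is determined by the intersection numbers, the eigenvalue, and the distance.
So the same identity holds in $\Gamma'$, and by Lemma \ref{lem:quad}(ii) it reads
\begin{align*}
b^{-{\rm dist}(0,x)}=\xi+\eta\sum_{y:\ \partial(\tilde y)=1}\chi_y(x)\qquad\qquad(x\in X').
\end{align*}
With Lemma \ref{lem:quad}(i) this gives $A'^*\chi_y=\xi\chi_y+\eta\sum\chi_{y'}$, summed over the $y'$ such that $\tilde y'$ is adjacent to $\tilde y$ in $\Gamma$.
By this and Lemma \ref{lem:quad}(ii), the bijection that sends $\chi_y$ to the basis vector of $V$ indexed by $\tilde y$ carries $A',A'^*$ to $A^*,A$.
Compose it with $P$ and use Lemma \ref{lem:fourier}(i).
\end{proof}

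\end{document}
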